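\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand\tint{{\textstyle\int}}
\newcommand{\ass}[1]{\stackrel{#1}{\longleftrightarrow}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The Lenard-Magri scheme for non-local Poisson structures
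without orthogonality conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the Lenard-Magri scheme for a compatible pair of non-local Poisson structures
is governed by a Lie algebra of finite rank over formal power series,
under a condition on the denominators which is automatic if one of the structures is local.
This gives a necessary and sufficient condition for the scheme to continue,
in place of the orthogonality conditions of De Sole and Kac.
We also prove that the resulting flows commute, allow degenerate structures,
and give a condition on the pair alone which guarantees an integrable hierarchy.
\end{abstract}

\section{Introduction}\label{sec:1}

Let $H=AB^{-1}$ and $K=CD^{-1}$ be compatible non-local Poisson structures,
written as minimal fractions.
The Lenard-Magri scheme asks for functionals $\tint h_n$ and vector fields $P_n$ such that
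\begin{equation}\label{eq:LM}
\tint 0\ass{H}P_0\ass{K}\tint h_0\ass{H}P_1\ass{K}\tint h_1\ass{H}\dots
\end{equation}
(the notation is recalled in Section \ref{sec:2.3}).
De Sole and Kac \cite[Sec.2.3]{DSK12}, \cite{DSK13a} proved that, for non-degenerate $K$,
a finite sequence ending with $\tint h_N$ can be continued indefinitely if
\begin{equation}\label{eq:orth}
\Big(\Span\Big\{\frac{\delta h_n}{\delta u}\Big\}_{n=0}^N\Big)^\perp\subset\im C\,,
\qquad
\big(\Span\{P_n\}_{n=0}^N\big)^\perp\subset\im B\,,
\end{equation}
and that all the commutators $[P_m,P_n]$ then lie in
$$
\mf z=\Ker B^*\cap\Ker D^*\,.
$$

This leaves three questions.
What is the exact condition for the scheme to continue?
Do the $P_n$ commute, as conjectured in \cite{DSK12} for the examples treated there?
What happens if $K$ is degenerate?
The first question arises already for local structures:
the possibility of continuing is a hypothesis in \cite[Thm.7.24]{Olv93}.
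The partial answers known to us are of two kinds.
Some assume that the kernel of the operator to be inverted consists of differential functions
\cite{Wan09,DSKT14,DSKT15,Car17}.
Others use the Poisson cohomology of $K$,
which has been computed in special cases \cite{DSK13b,BaDSK20}.

In Section \ref{sec:2} we determine when a solution of a linear differential equation
can be adjoined to a field of differential functions.

In Section \ref{sec:3} we write $K=SE^{-1}$ and $H=TE^{-1}$ with least common denominator $E$,
and study the scheme in the form $SF_0=P$, $SF_n=TF_{n-1}$.
We call its solutions coherent sequences.
We assume that the pair is strongly compatible (Definition \ref{def:strong}).
This holds under the conditions \eqref{eq:orth}.
It also holds for the pairs without cancellation,
which include those with $\mf z=0$ and those where $H$ or $K$ is local.
We show that the solutions of
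$$
(S-zT)F(z)=0\,,
$$
with non-local ones included, form a Lie algebra $\mf g$ of rank $d=\deg S$ over power series in $z$.
The main result, Theorem \ref{thm:main}, says that
\emph{a coherent sequence of length $N$ starting at $P$ exists
if and only if a derivation of $\mf g/z^N\mf g$ attached to $P$ is inner,
and the sequences starting at $0$ form the center of $\mf g/z^N\mf g$.}
The Hamiltonians then exist, and the flows commute.
For pairs without cancellation $\mf g$ has a non-degenerate invariant form.
Hence a coherent sequence starting at $0$ is never blocked if $d\leq2$.

In Section \ref{sec:4} we return to arbitrary sequences \eqref{eq:LM}.
For pairs without cancellation we replace \eqref{eq:orth} by a necessary and sufficient condition,
and show that the $P_n$ commute after a canonical correction by elements of $\mf z$.
Under the hypotheses of De Sole and Kac, with no further assumption,
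we find a continuation with $[P_m,P_n]=0$ for all $m,n\geq N$.

In Section \ref{sec:5} we only assume that some linear combination of $H$ and $K$ is non-degenerate.
We also prove that an integrable hierarchy exists
if the Lie algebra of the generic member of the pencil
has a semisimple ideal of dimension greater than $d$.

In Section \ref{sec:6} we settle the commutativity conjectures of \cite{DSK12},
and the degenerate NLS type pair left open there.
We show by examples that an obstruction can first occur at any step,
and that commutativity fails for general compatible pairs.
Two cases are not covered by the criterion in terms of $\mf g$:
pairs which are not strongly compatible,
and non-coherent sequences for pairs with cancellation.
We do not treat pencils all of whose members are degenerate.

Several ideas come from earlier work.
Lemma \ref{lem:local} is close in spirit to Marvan's characteristic element \cite{Mar93}.
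The algebra $\mf g$ is an analogue of the Lie algebra on the kernel
of a finite dimensional Poisson pencil \cite{BI14},
and the use of Casimirs of the pencil follows \cite{GZ00}.
Identity \eqref{eq:anchor} for a pencil is the defining property of Carpentier's integrable pairs,
which he used to prove commutativity in the scalar case \cite{Car17}.
The proof of Theorem \ref{thm:exist} is modelled on Drinfeld-Sokolov diagonalization \cite{DS85}.

\section{Preliminaries}\label{sec:2}

\subsection{Differential functions and matrix differential operators}\label{sec:2.1}

Let $\mc V$ be a \emph{field of differential functions} in $u_1,\dots,u_\ell$.
Thus $\mc V$ is a differential field of characteristic zero containing the differential polynomials.
The partial derivatives $\partial_{i,n}=\partial/\partial u_i^{(n)}$
extend to commuting derivations of $\mc V$,
almost all of them kill any given element, and
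\begin{equation}\label{eq:comm}
[\partial_{i,n},\partial]=\partial_{i,n-1}\qquad(\partial_{i,-1}=0)\,.
\end{equation}
We take the field of constants $\mc C$ to be algebraically closed.

For $P\in\mc V^\ell$ let $X_P=\sum P_i^{(n)}\partial_{i,n}$, and let $[P,Q]=X_PQ-X_QP$.
The Frechet derivative of a vector $F$ is the operator $D_F:Q\mapsto X_QF$.
The class of $f$ in $\mc V/\partial\mc V$ is $\tint f$,
and $\perp$ refers to the non-degenerate pairing $\tint\xi\cdot P$.
We have $\frac{\delta}{\delta u}\tint\xi\cdot P=D_\xi^*P+D_P^*\xi$.
A vector $\xi$ is \emph{closed} if $D_\xi=D_\xi^*$.
This holds if and only if $\xi=\frac{\delta h}{\delta u}$ for some $h$ in an extension of $\mc V$
(\cite[Prop.1.9]{BDSK09}, \cite{DSK13a}).

Fix a differential closure $\mc W$ of $\mc V$.
It is algebraically closed, its field of constants is $\mc C$,
and linear differential equations over $\mc W$ have full sets of solutions in $\mc W$.
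It is not a field of differential functions.
\emph{Kernels of operators are taken over $\mc W$, and images over $\mc V$.}
For $P\in\mc W^\ell$ and an operator $Y$ over $\mc V$,
we get an operator $X_P(Y)$ over $\mc W$ by applying $X_P$ to the coefficients.
For a vector $F$ over $\mc W$ we define the differential operator
$$
\rho^Y_F:\,Q\mapsto X_Q(Y)F\,.
$$
If the entries of $F$ are differential functions, then $D_{YF}=YD_F+\rho^Y_F$.

A square matrix differential operator $L$ is \emph{non-degenerate}
if it is invertible over the skewfield $\mc V(\partial)$ of rational operators.
Invertible row and column operations over $\mc V[\partial]$ make it diagonal \cite{CDSK14},
and $\deg L$ is the sum of the orders of the diagonal entries.
This reduces the following facts to the scalar case.
\begin{enumerate}[(F1)]
\item $L$ is surjective over $\mc W$, and $\dim_{\mc C}\Ker L=\deg L$.
\item A differential operator $Y$ over $\mc W$ kills $\Ker L$
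if and only if $YL^{-1}$ is a differential operator.
\item The equation $LF=P$ is equivalent to a first order system in $\deg L$ unknowns.
\end{enumerate}
A fraction $AB^{-1}$ is \emph{minimal} if $\Ker A\cap\Ker B=0$.
Equivalently, there is a Bezout identity $Y_1A+Y_2B=1$ with differential operators $Y_i$.
Any other fraction for the same operator is $(AY)(BY)^{-1}$,
with $Y$ a differential operator \cite{CDSK14}.

\begin{lemma}[cf. \cite{CDSK14}]\label{lem:lagr}
Let $AE^{-1}$ be skewadjoint over a differential field, and let $Y_1A+Y_2E=1$.
If $A^*\xi+E^*P=0$ for vectors $\xi,P$ over an extension,
then $\xi=EF$ and $P=AF$ with $F=Y_1P+Y_2\xi$.
\end{lemma}
\begin{proof}
Since $A^*E+E^*A=0$, we have
$$
\begin{pmatrix}A^*&E^*\\Y_2&Y_1\end{pmatrix}
\begin{pmatrix}E&Y_1^*\\A&Y_2^*\end{pmatrix}
=\begin{pmatrix}0&1\\1&*\end{pmatrix}.
$$
So the first factor is an invertible differential operator. It kills $(\xi-EF,P-AF)$.
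\end{proof}

A polydifferential operator which vanishes on all arguments from $\mc V$ has zero coefficients.
Identities between such operators therefore remain true for arguments from $\mc W$.
A bidifferential operator can be written uniquely as a finite sum
\begin{equation}\label{eq:bidiff}
\Gamma(F,G)=\sum_{j,k}Y_{jk}\big(F_j^{(k)}G\big)\,,
\end{equation}
where the $Y_{jk}$ are matrix differential operators, and similarly for more arguments.
In particular, a non-degenerate operator does not kill a non-zero polydifferential operator.
We can also multiply $\Gamma$ on the left by a rational matrix, by multiplying each $Y_{jk}$.
For fixed $F$ the result is a rational operator in $G$.

\subsection{Local solutions of linear equations}\label{sec:2.2}

We call a vector $F$ over $\mc W$ \emph{local} if its entries lie in a differential subfield of $\mc W$
which has a structure of a field of differential functions extending that of $\mc V$.

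\begin{lemma}\label{lem:local}
Let $L\in\Mat_{m\times m}\mc V[\partial]$ be non-degenerate, let $P\in\mc V^m$,
and let $F\in\mc W^m$ solve $LF=P$. Put $R=\rho^L_F-D_P$.
Then $F$ is local if and only if $L^{-1}R$ is a differential operator.
In this case $D_F=-L^{-1}R$.
\end{lemma}
\begin{proof}
If $F$ is local, the Frechet derivative of $LF=P$ gives $LD_F=-R$.

Conversely, suppose that $V=-L^{-1}R$ is a differential operator.
Its coefficients lie in the differential field $\mc V'$ generated by $F$ over $\mc V$.
Let $\mc A$ be the algebra of differential polynomials over $\mc V$ in $y=(y_1,\dots,y_m)$,
and let $\varphi:\mc A\to\mc V'$ send $y$ to $F$.
The rows $\mc V'[\partial]^\ell$ form an $\mc A$-module through $\varphi$.
Let $\mathsf D:\mc A\to\mc V'[\partial]^\ell$ be the derivation
with $\mathsf Df=D_f$ for $f\in\mc V$ and $\mathsf Dy^{(k)}=\partial^k\circ V$. Then
\begin{equation}\label{eq:Dp}
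\mathsf D(\partial p)=\partial\circ\mathsf Dp\qquad(p\in\mc A)\,,
\end{equation}
as one checks on generators.
Also $\mathsf D(Ly-P)=LV+R=0$.
So $\mathsf D$ and $\varphi$ both kill the differential ideal $\mc J$ generated by $Ly-P$.

By (F3), $\mc A/\mc J$ is a finitely generated $\mc V$-algebra.
Hence the ideal $(\Ker\varphi)/\mc J$ is finitely generated.
Since $\mathsf D(ap)=\varphi(a)\mathsf Dp$ for $p\in\Ker\varphi$,
the operators $\mathsf Dp$, $p\in\Ker\varphi$, have bounded order.
But $\Ker\varphi$ is $\partial$-invariant, so \eqref{eq:Dp} forces them to vanish.
Thus $\mathsf D$ descends to $\varphi(\mc A)$ and extends to $\mc V'$.
Its coefficients are derivations $\partial_{i,n}$ of $\mc V'$.
Almost all of them kill any given element, and \eqref{eq:Dp} gives \eqref{eq:comm}.

It remains to see that they commute.
Fix $i,j$ and put $\Delta_{n,k}=[\partial_{i,n},\partial_{j,k}]$.
These derivations vanish on $\mc V$, and $\mc V'$ is finitely generated as a field over $\mc V$.
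So for large $n$ we have $\Delta_{n,k}=0$ for all $k$.
By \eqref{eq:comm}, $\Delta_{n-1,k}=[\Delta_{n,k},\partial]-\Delta_{n,k-1}$,
and descending induction on $n$ finishes the proof.
\end{proof}

The formula for $D_F$ shows that the partial derivatives on $\mc V'$ are unique.
Applying the lemma to direct sums of systems, we see that
all local solutions of all such systems lie in one field of differential functions.

\subsection{Non-local Poisson structures}\label{sec:2.3}

A \emph{non-local Poisson structure} is a skewadjoint matrix $\pi\in\Mat_{\ell\times\ell}\mc V(\partial)$
whose $\lambda$-bracket satisfies the Jacobi identity \cite{DSK13a}.
Two of them are \emph{compatible} if all their linear combinations are Poisson structures.
We write $\xi\ass{\pi}P$ if $\xi=EF$ and $P=AF$ for some fraction $\pi=AE^{-1}$ and some $F$,
and $\tint h\ass{\pi}P$ if this holds for $\xi=\frac{\delta h}{\delta u}$.
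In that case $\{\tint h,\tint g\}_\pi=\tint P\cdot\frac{\delta g}{\delta u}$.
Skewadjointness gives, for every fraction $\pi=AE^{-1}$,
\begin{equation}\label{eq:iso}
\xi\ass{\pi}P,\ \ \eta\ass{\pi}Q\quad\Longrightarrow\quad
A^*\xi+E^*P=0,\ \ \tint(\xi\cdot Q+\eta\cdot P)=0\,.
\end{equation}

For $F,G\in\mc V^\ell$ put $\xi=EF$, $P=AF$, $\eta=EG$, $Q=AG$, and
$$
\Phi_A(F,G)=X_P\eta+D_P^*\eta-(D_\xi-D_\xi^*)Q\,.
$$
By \cite[Sec.6]{DSK13a}, the associated pairs form a Dirac structure.
This includes the statement that $\Phi_A(F,G)\ass{\pi}[P,Q]$. Hence
\begin{equation}\label{eq:jacobi}
A^*\Phi_A(F,G)+E^*[P,Q]=0\,.
\end{equation}
This is the only form of the Jacobi identity that we use.
Expanding the Frechet derivatives and using $A^*E+E^*A=0$, we find
\begin{equation}\label{eq:Gamma}
\begin{split}
\Phi_A(F,G)&=E(X_PG-X_QF)+\Gamma_A(F,G)\,,\\
\Gamma_A(F,G)&=X_{AF}(E)G-X_{AG}(E)F+(\rho^A_F)^*EG+(\rho^E_F)^*AG\,.
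\end{split}
\end{equation}
The operator $\Gamma_A$ is bidifferential and linear in $A$.
It is skewsymmetric, because
$\Phi_A(F,G)+\Phi_A(G,F)=\frac{\delta}{\delta u}\tint(\xi\cdot Q+\eta\cdot P)=0$.
Put $M_A=E^{-1}\Gamma_A$. Since $A^*=-E^*\pi$, equation \eqref{eq:jacobi} becomes
\begin{equation}\label{eq:anchor}
AM_A(F,G)=X_{AF}(A)G-X_{AG}(A)F\,.
\end{equation}

We say that $P$ \emph{preserves} $\pi$ if $X_P(\pi)=D_P\pi+\pi D_P^*$.

\begin{lemma}\label{lem:pres}
If $\xi\ass{\pi}P$ and $\xi$ is closed, then $P$ preserves $\pi$.
\end{lemma}
\begin{proof}
As an identity of operators in $G$, \eqref{eq:jacobi} gives
$X_P(A)-D_PA=\pi(X_P(E)+D_P^*E)$.
Now substitute $A=\pi E$.
\end{proof}

\section{The Lie algebra of a pair and the Lenard-Magri scheme}\label{sec:3}

\subsection{Coherent sequences}\label{sec:3.1}

Let $H=AB^{-1}$ and $K=CD^{-1}$ be compatible, with both fractions minimal.
One-sided ideals of $\Mat_{\ell\times\ell}\mc V[\partial]$ are principal,
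so $B$ and $D$ have a least right common multiple $E=BB_1=DD_1$. We put
$$
S=CD_1\,,\quad T=AB_1\,,\quad L=S-zT\,,\quad M=M_S-zM_T\,,
$$
where $z$ is a constant indeterminate. Thus $K-zH=LE^{-1}$.
Formulas \eqref{eq:Gamma} and \eqref{eq:anchor} apply to $L$ and $M$,
since they hold for every value $z\in\mc C$.

There are differential operators $Y_i$ such that
\begin{equation}\label{eq:bezout}
Y_1E+Y_2S+Y_3T=1\,.
\end{equation}
Indeed, let $J$ generate the left ideal spanned by $E,S,T$.
The Bezout identities for $H$ and $K$ show that $B_1J^{-1}$ and $D_1J^{-1}$ are differential operators.
So $EJ^{-1}$ is a common multiple of $B$ and $D$, and $J$ is invertible.

Let $P\in\mc V^\ell$ preserve $H$ and $K$.
By Lemma \ref{lem:pres}, this is so for every vector field which is Hamiltonian for both.
The operator $U=E^{-1}(X_P(E)+D_P^*E)$ satisfies
\begin{equation}\label{eq:U}
SU=X_P(S)-D_PS\,,\qquad TU=X_P(T)-D_PT\,,
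\end{equation}
so it is a differential operator by \eqref{eq:bezout}.
With $\mc L_P=X_P+U$ we have
\begin{equation}\label{eq:Lie}
S\mc L_PG=[P,SG],\quad T\mc L_PG=[P,TG],\quad E\mc L_PG=X_P(EG)+D_P^*EG\,.
\end{equation}

\begin{definition}\label{def:coh}
Let $P$ preserve $H$ and $K$, and let $1\leq N\leq\infty$.
A \emph{coherent sequence} of length $N$ starting at $P$
consists of local vectors $F_n$, $0\leq n<N$, such that $F=\sum F_nz^n$ satisfies
$LF\equiv P\pmod{z^N}$. Here $z^\infty=0$.
\end{definition}

Given such a sequence we put $\xi_n=EF_n$, $P_0=P$ and $P_{n+1}=TF_n$. Then $P_n=SF_n$, so
$$
P_0\ass{K}\xi_0\ass{H}P_1\ass{K}\xi_1\ass{H}\dots\,.
$$
For local $H$ and $K$ we have $E=1$, and this is the usual recursion $K\xi_{n+1}=H\xi_n$.

\begin{definition}\label{def:strong}
The pair $(H,K)$ is \emph{strongly compatible} if $M_S$ and $M_T$ are bidifferential operators.
It is \emph{without cancellation} if the fraction $(\alpha S+\beta T)E^{-1}$
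is minimal for some $\alpha,\beta\in\mc C$.
\end{definition}

By \eqref{eq:Gamma}, for a strongly compatible pair
the brackets $\Phi_S$ and $\Phi_T$ take their values in $\im E$.

\begin{proposition}\label{prop:nocanc}
\begin{enumerate}[(a)]
\item
A pair without cancellation is strongly compatible,
and $LE^{-1}$ is a minimal fraction over $\mc V(z)$.
\item
A pair is without cancellation if one of $B,D$ is a left divisor of the other
(for instance, if $H$ or $K$ is local), or if $\mf z=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Minimality means that the rows of $\alpha S+\beta T$ generate the module
$\mc V[\partial]^\ell/\mc V[\partial]^\ell E$, which is finite dimensional over $\mc V$.
This amounts to the non-vanishing of some minor, a homogeneous polynomial in $\alpha,\beta$.
So it holds for $L$ over $\mc V(z)$, and for $S-cT$ with almost all $c\in\mc C$.
For such $c$, the Bezout identity and \eqref{eq:anchor} show that $M_S-cM_T$ is bidifferential.
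This proves (a).

In the first case of (b), $E$ is the minimal denominator of $H$ or of $K$.
Suppose that $\mf z=0$ and $F\in\Ker E\cap\Ker(S-T)$.
Then $B^*TF=-A^*EF=0$ and $D^*SF=-C^*EF=0$.
So $SF=TF\in\mf z$ vanishes, and $F=0$ by \eqref{eq:bezout}.
\end{proof}

\subsection{The continuation criterion}\label{sec:3.2}

In the rest of this section and in Section \ref{sec:4}, $K$ is non-degenerate.
Then so is $S$, and $L$ is invertible over $\mc V(\partial)[[z]]$. Let
$$
\mf g=\big\{G\in\mc W^\ell[[z]]\ \big|\ LG=0\big\}\,,\qquad d=\deg S\,.
$$
By (F1), the equation $LF=P$ has solutions in $\mc W^\ell[[z]]$,
and each solution modulo $z^N$ is the truncation of one of them.
For the same reason $\mf g$ is a free $\mc C[[z]]$-module of rank $d$.
To a solution $F$ of $LF=P$ we attach the operator
$$
\theta_F=M(F,\cdot\,)-U\,.
$$
The next statement holds for every compatible pair.

\begin{proposition}\label{prop:theta}
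The vectors $F_n$, $n<N$, are local if and only if
$\theta_FL^{-1}$ is a differential operator modulo $z^N$.
In this case $\theta_F\equiv D_FL\pmod{z^N}$, and the vectors $\xi_n$, $n<N$, are closed.
\end{proposition}
\begin{proof}
Put $R=\rho^L_F-D_P$ and $\Sigma=(\rho^E_F)^*-\rho^E_F$.
Since $LF=P$, equation \eqref{eq:anchor} gives $LM(F,\cdot\,)=X_P(L)-\rho^L_FL$,
and \eqref{eq:Gamma} gives $EM(F,\cdot\,)=X_P(E)+(\rho^L_F)^*E+\Sigma L$.
Subtracting $LU$ and $EU$, we get
\begin{equation}\label{eq:key}
L\theta_F=-RL\,,\qquad E\theta_F=R^*E+\Sigma L\,.
\end{equation}
Modulo $z^N$, for finite $N$, the equation $LF=P$ is a block triangular system with diagonal blocks $S$.
By \eqref{eq:key}, $-L^{-1}R=\theta_FL^{-1}$.
So Lemma \ref{lem:local} gives the criterion and the formula for $\theta_F$.

In the local case substitute $\theta_F=D_FL$ and $R=-LD_F$ in the second identity of \eqref{eq:key}.
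Since $L^*E=-E^*L$, we get $(ED_F-D_F^*E^*-\Sigma)L\equiv0$.
The first factor is $D_{EF}-D_{EF}^*$, and $L$ is invertible.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ and $K$ be strongly compatible non-local Poisson structures, with $K$ non-degenerate.
Let $P\in\mc V^\ell$ preserve $H$ and $K$, and let $1\leq N\leq\infty$.
\begin{enumerate}[(a)]
\item
The operator $M$ is a Lie bracket on $\mf g$.
For every solution $F$ of $LF=P$, the operator $\theta_F$ is a derivation of $\mf g$.
Its class $\theta(P)$ modulo inner derivations does not depend on $F$.
\item
The vectors $F_n$, $n<N$, are local if and only if $\theta_F\mf g\subset z^N\mf g$.
Hence a coherent sequence of length $N$ starting at $P$ exists
if and only if $\theta(P)$ is inner on $\mf g/z^N\mf g$.
The coherent sequences of length $N$ starting at $0$ form the center of $\mf g/z^N\mf g$.
\item
In a coherent sequence we have $\xi_n=\frac{\delta h_n}{\delta u}$
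for some $h_n$ in an extension of $\mc V$.
The $\tint h_n$ are in involution for both $H$ and $K$,
and $[P_m,P_n]=0$ for all $m,n$.
The vector fields of a sequence starting at $0$
commute with those of any infinite coherent sequence.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The bidifferential operator $M$ is skewsymmetric, since $EM$ is.
For $F,G\in\mc V^\ell[z]$ put
$$
[F,G]_L=X_{LF}G-X_{LG}F+M(F,G)\,.
$$
We have $L[F,G]_L=[LF,LG]$ by \eqref{eq:anchor}, and $L\mc L_PG=[P,LG]$ by \eqref{eq:Lie}.
By the Jacobi identity for vector fields, $L$ therefore kills
$$
\sum_{\rm cyc}[G_1,[G_2,G_3]_L]_L
\quad\text{and}\quad
\mc L_P[G_1,G_2]_L-[\mc L_PG_1,G_2]_L-[G_1,\mc L_PG_2]_L\,.
$$
When we expand these, all terms in which a vector field acts on one of the $G_i$ cancel.
What remains are polydifferential operators killed by $L$, so they vanish:
\begin{gather}
\sum_{\rm cyc}\Big(X_{LG_1}(M)(G_2,G_3)+M\big(G_1,M(G_2,G_3)\big)\Big)=0\,,\label{eq:J1}\\
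\begin{split}
X_P(M)(G_1,G_2)+UM(G_1,G_2)&-M(UG_1,G_2)-M(G_1,UG_2)\\
&=X_{LG_1}(U)G_2-X_{LG_2}(U)G_1\,.
\end{split}\label{eq:J2}
\end{gather}
These identities remain true for arguments in $\mc W^\ell[[z]]$.
By \eqref{eq:anchor}, $M$ preserves $\mf g$, and on $\mf g$ \eqref{eq:J1} is the Jacobi identity.
By \eqref{eq:key}, $\theta_F$ preserves $\mf g$.
Take $G_1,G_2\in\mf g$ and $G_3=F$ in \eqref{eq:J1}, and subtract \eqref{eq:J2}. This gives
$$
\theta_FM(G_1,G_2)=M(\theta_FG_1,G_2)+M(G_1,\theta_FG_2)\,.
$$
Finally, $\theta_{F+G}=\theta_F+\ad G$ for $G\in\mf g$.

(b) Apply (F2) to the block triangular system $L$ modulo $z^N$, for finite $N$.
It shows that $\theta_FL^{-1}$ is a differential operator modulo $z^N$
if and only if $\theta_F$ kills $\mf g/z^N\mf g$.
The case $N=\infty$ follows.
Now use Proposition \ref{prop:theta}, and note that $\theta_F=\ad F$ when $P=0$.

(c) The $\xi_n$ are closed by Proposition \ref{prop:theta}.
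So each $P_m$, $m<N$, preserves $H$ and $K$, by Lemma \ref{lem:pres} and the assumption on $P$.
Let $[\cdot\,,\cdot]_S$ be the bracket $[\cdot\,,\cdot]_L$ at $z=0$.
Since $\xi_m$ is closed, \eqref{eq:Gamma} and \eqref{eq:Lie} give
$$
E[F_m,G]_S=\Phi_S(F_m,G)=E\mc L_{P_m}G\,.
$$
The difference $[F_m,\cdot\,]_S-\mc L_{P_m}$ is a differential operator killed by $E$, so it is zero.
Hence $T[F_m,F_n]_S=[P_m,P_{n+1}]$. The left side is skewsymmetric in $m,n$, so
\begin{equation}\label{eq:hankel}
[P_m,P_{n+1}]=[P_{m+1},P_n]\qquad(m,n<N)\,.
\end{equation}
Thus $[P_m,P_n]$ depends only on $m+n$. Being skewsymmetric, it vanishes.
By \eqref{eq:iso}, the same argument applies to $\tint\xi_m\cdot P_n$, which proves involutivity.
The proof of \eqref{eq:hankel} also works for two different sequences.
If $P'_0=0$ and the other sequence is infinite, it gives $[P'_m,P_n]=[P'_0,P_{m+n}]=0$.
\end{proof}

\begin{remark}\label{rem:ext}
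Nothing is lost by looking for sequences inside $\mc W$.
If $\mc V'\supset\mc V$ is any field of differential functions,
then $\mc W$ embeds over $\mc V$ in a differential closure of $\mc V'$.
This changes $\mf g/z^N\mf g$ and $\theta(P)$ only by an extension of constants,
which does not affect the solvability of linear equations over $\mc C$.
\end{remark}

\subsection{The invariant form}\label{sec:3.3}

Since $L^*E+E^*L=0$, there is a unique bidifferential operator $\omega$ with
$$
\partial\,\omega(G_1,G_2)=LG_1\cdot EG_2+EG_1\cdot LG_2\,.
$$
It is symmetric, and on $\mf g$ it takes values in $\mc C[[z]]$.

\begin{proposition}\label{prop:form}
Under the assumptions of Theorem \ref{thm:main},
every $\theta_F$ is skewsymmetric for the form $\omega$ on $\mf g$.
In particular, $\omega$ is invariant.
For a pair without cancellation, $\omega$ has zero kernel on $\mf g$.
\end{proposition}
\begin{proof}
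For a differential operator $Y$, define the bidifferential operator $c_Y$
by $\partial c_Y(a,b)=a\cdot Yb-b\cdot Y^*a$.
By \eqref{eq:key}, the total derivatives of the two sides of
\begin{multline*}
\omega(\theta_FG_1,G_2)+\omega(G_1,\theta_FG_2)\\
=c_\Sigma(LG_2,LG_1)-c_R(EG_2,LG_1)-c_R(EG_1,LG_2)
\end{multline*}
agree for all $G_1,G_2$.
Both sides are bidifferential, so they are equal. The right side vanishes on $\mf g$.

Suppose that $G\in\mf g$ and that $\omega(G,\cdot\,)$ kills $\mf g$.
By (F2), $\omega(G,\cdot\,)=VL$, where $V$ is a row over $\mc W[\partial][[z]]$.
Then $\partial\circ VL=(EG)^tL$, so $\partial\circ V=(EG)^t$ has order zero.
This forces $EG=0$.
If there is no cancellation, $EG=LG=0$ implies $G=0$, by Proposition \ref{prop:nocanc}(a).
\end{proof}

\begin{corollary}\label{cor:small}
Let $H$ and $K$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[(a)]
\item
There is $\nu\in\mb Z_+$ such that, in any coherent sequence of length $N+\nu$ starting at $0$,
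the first $N$ terms can be continued indefinitely.
\item
If all derivations of the Lie algebra $\mf g/z\mf g=\Ker S$ are inner,
then every coherent sequence can be continued indefinitely.
\item
Suppose that the pair is without cancellation.
If $d\leq1$, every coherent sequence can be continued indefinitely.
If $d\leq2$, this holds for every coherent sequence starting at $0$.
If $d=4$, there is a non-zero infinite coherent sequence starting at $0$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), take for $z^\nu$ the highest non-zero elementary divisor of $\ad:\mf g\to\End\mf g$,
or $\nu=0$ if $\mf g$ is abelian.
For (b), if $\theta_F\mf g\subset z^N\mf g$, then $z^{-N}\theta_F\equiv\ad G\pmod z$ for some $G\in\mf g$,
and we replace $F$ by $F-z^NG$.
For (c), if $d\leq1$, a skewsymmetric endomorphism of $\mf g$ is zero.
In general the center of $\mf g$ is the kernel of the alternating form $\omega(M(G_1,G_2),G_3)$.
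Such a form vanishes in rank at most $2$, and it has a non-zero kernel in rank $4$.
\end{proof}

For example, both operators of the pair studied in \cite{DSKT14} have degree $2$.
So the existence of the four Lenard-Magri sequences constructed there,
over an extension of $\mc V$, follows from compatibility alone.

\section{Arbitrary Lenard-Magri sequences}\label{sec:4}

In this section $\xi_n=\frac{\delta h_n}{\delta u}$ for a sequence \eqref{eq:LM}, and $\xi_{-1}=0$.

\subsection{Pairs without cancellation}\label{sec:4.1}

\begin{theorem}\label{thm:nocanc}
Let $(H,K)$ be a compatible pair without cancellation, with $K$ non-degenerate.
\begin{enumerate}[(a)]
\item
A finite sequence \eqref{eq:LM} ending with $\tint h_N$ can be continued indefinitely,
over some extension of $\mc V$, if and only if
$$
\sum_{n=0}^N\xi_nz^n\equiv EF\pmod{z^{N+1}}
$$
for some $F$ in the center of $\mf g[z^{-1}]$.
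\item
For an infinite sequence \eqref{eq:LM} there is a unique $F=\sum F_nz^n$ in $\mf g[z^{-1}]$
with $EF=\sum\xi_nz^n$, and it is central.
The vector fields $SF_n$, $n\geq0$, commute, and they satisfy \eqref{eq:LM} with the same functionals.
Moreover, $Z_n=P_n-SF_n$ lies in $\mf z$, and
$$
[P_m,P_n]=[Z_m,Z_n]\,.
$$
\end{enumerate}
\end{theorem}
\begin{proof}
We start with (b), and enlarge $\mc V$ to contain the sequence.
By \eqref{eq:iso}, $S^*\xi_n=-E^*P_n=T^*\xi_{n-1}$, so $L^*$ kills $\sum\xi_nz^n$.
Apply Lemma \ref{lem:lagr} to $LE^{-1}$ over $\mc V(z)\subset\mc V((z))$.
It gives $F\in\mc V^\ell((z))$ with $LF=0$ and $EF=\sum\xi_nz^n$,
unique by the Bezout identity.
After multiplication by a power of $z$, this is a coherent sequence starting at $0$.
By Theorem \ref{thm:main}, $F$ is central and the $SF_n$ commute.

Since $SF_n=TF_{n-1}$, we have $\xi_{n-1}\ass{H}SF_n\ass{K}\xi_n$.
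So $Z=Z_m$ is associated to $0$ by both structures.
Hence $Z\in\mf z$, and $Z$ preserves $H$ and $K$.
By \eqref{eq:Lie}, $L\mc L_ZF=0$.
Since $EF$ is closed and $E^*Z=0$, we also have
$E\mc L_ZF=\frac{\delta}{\delta u}\tint Z\cdot EF=0$.
The Bezout identity gives $\mc L_ZF=0$, so $[Z_m,SF_n]=0$. This proves (b).

The condition in (a) is necessary by (b) and Remark \ref{rem:ext}.
If it holds, Theorem \ref{thm:main} shows that
the vectors $SF_n$ and $EF_n$, $n>N$, continue the sequence.
\end{proof}

\subsection{The orthogonality conditions}\label{sec:4.2}

\begin{theorem}\label{thm:orth}
Let $H$ and $K$ be compatible, with $K$ non-degenerate.
Suppose that a finite sequence \eqref{eq:LM} ending with $\tint h_N$ satisfies \eqref{eq:orth}.
Then the pair is strongly compatible.
The sequence has an infinite continuation with $P_n,\xi_n\in\mc V^\ell$ and
$$
[P_m,P_n]=0\quad\text{for all }m,n\geq N\,.
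$$
\end{theorem}

The test functions used in the next lemma are those of \cite[Sec.2]{DSKT15}.

\begin{lemma}\label{lem:full}
Let $\mc P\subset\mc V^\ell$ be finite dimensional over $\mc C$, with $\mc P^\perp\subset\im B$.
Then $\Ker B^*\subset\mc P$.
\end{lemma}
\begin{proof}
The rows in $\mc V[\partial]^\ell$ which kill $\mc P$ form a submodule
of codimension at most $\dim\mc P$ over $\mc V$.
A basis of it gives a non-degenerate operator $Y^*$ with $\Ker Y^*=\mc P$.
Then $\im Y\subset\mc P^\perp\subset\im B$, and it is enough to show that $B$ is a left divisor of $Y$.

Diagonalize $B$ and divide with remainder.
We must then exclude an inclusion $\im r\subset\im b$
for non-zero scalar operators $r,b$ of orders $j<k$.
Take $f=(u_1^{(n)})^2$ with $n$ large, and suppose that $rf=bg$.
Then $g$ has differential order $n+j-k<n$.
So $\partial_{1,n+j}(bg)$ does not depend on $u_1^{(n)}$,
while $\partial_{1,n+j}(rf)$ does. This is a contradiction.
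\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orth}]
By Lemmas \ref{lem:full} and \ref{lem:pres},
each $q\in\Ker B^*$ lies in $\mc V^\ell$ and preserves $H$ and $K$.
Let $\xi=EF$, $P=SF$, $\eta=EG$, $Q=SG$, with $F,G\in\mc V^\ell$.
Applying $X_Q$ to $\tint q\cdot\xi=0$ and $X_P$ to $\tint q\cdot\eta=0$, we find
\begin{align*}
\tint q\cdot\Gamma_S(F,G)=\tint q\cdot\Phi_S(F,G)
&=\tint\big(\eta\cdot[q,P]+Q\cdot(X_q\xi+D_q^*\xi)\big)\\
&=\tint\big(EG\cdot S\mc L_qF+SG\cdot E\mc L_qF\big)=0\,.
\end{align*}
So in the expansion \eqref{eq:bidiff} of $\Gamma_S$, each $Y_{jk}^*$ kills $\Ker B^*$.
By (F2), $B^{-1}\Gamma_S$ is bidifferential, and hence so is $TM_S=AB^{-1}\Gamma_S$.
By \eqref{eq:anchor} for $L$, the operators $SM_S$, $TM_T$ and $SM_T+TM_S$ are bidifferential.
So are $EM_S$ and $EM_T$.
Now \eqref{eq:bezout} shows that the pair is strongly compatible.

Suppose that $P_j,\xi_j\in\mc V^\ell$, with $\xi_{j-1}\ass{H}P_j\ass{K}\xi_j$,
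are known for $j\leq n$, where $n\geq N$.
By \eqref{eq:iso}, $\tint\xi_i\cdot P_j$ is skewsymmetric and depends only on $i+j$, so it vanishes.
Hence $\xi_n=BG_1$ with $G_1\in\mc V^\ell$, by \eqref{eq:orth}.
Write also $\xi_n=DG_2$ and $P_n=CG_2$, and choose $F_n\in\mc W^\ell$ with $D_1F_n=G_2$.
Then $EF_n=\xi_n$, $SF_n=P_n$ and $B_1F_n-G_1\in\Ker B$. Therefore
$$
TF_n-AG_1\in A(\Ker B)\subset\Ker B^*\subset\mc V^\ell\,,
$$
and $F_n\in\mc V^\ell$ by \eqref{eq:bezout}.
Put $P_{n+1}=TF_n$. Again by \eqref{eq:iso}, it is orthogonal to $\xi_0,\dots,\xi_n$.
So it lies in $\im C$, which gives $\xi_{n+1}$.
The vectors $F_N,F_{N+1},\dots$ form a coherent sequence starting at $P_N$,
and Theorem \ref{thm:main}(c) applies.
\end{proof}

\section{Degenerate structures and existence of integrable hierarchies}\label{sec:5}

In this section the pair is strongly compatible,
and we only assume that some linear combination of $H$ and $K$ is non-degenerate.
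Then $L$ is invertible over the skewfield of fractions of $\mc V[\partial][z]$.
Indeed, a kernel vector over $\mc V(\partial)[z]$ of least degree
would have a non-zero value at every $z\in\mc C$, and a non-zero leading coefficient.
Let
$$
\widehat{\mf g}=\big\{G\in\mc W^\ell((z))\ \big|\ LG=0\big\}\,,
\qquad d=\dim_{\mc C((z))}\widehat{\mf g}\,.
$$
For non-degenerate $K$ we have $\widehat{\mf g}=\mf g[z^{-1}]$, so $d$ is the same as before.

\subsection{The case of degenerate $K$}\label{sec:5.1}

\begin{theorem}\label{thm:deg}
The space $\widehat{\mf g}$ is a finite dimensional Lie algebra with bracket $M$.
An element of $\widehat{\mf g}$ has local coefficients if and only if it is central.
The conclusions of Theorem \ref{thm:main}(c) hold for all infinite coherent sequences starting at $0$.
\end{theorem}
\begin{proof}
Suppose that $L$ is degenerate at $z=0$.
Invertible row operations over $\mc V[\partial]$ then make one of its rows divisible by $z$.
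Dividing this row by $z$ lowers the length of the cokernel of $L$ over $\mc V(\partial)[[z]]$,
which is finite.
After finitely many steps we get $L=YL_1$, where $L_1$ is non-degenerate at $z=0$
and $Y$ is invertible over $\mc V[\partial][z^{\pm1}]$.
So $\widehat{\mf g}$ is the kernel of $L_1$, and $d=\deg L_1|_{z=0}$.

Let $F\in\widehat{\mf g}$, which we may take to be a power series.
Since $L_1F=0$, we have $\rho^L_F=Y\rho^{L_1}_F$. By \eqref{eq:key},
$$
L_1^{-1}\rho^{L_1}_F=L^{-1}\rho^L_F=-\theta_FL_1^{-1}Y^{-1}\,.
$$
By Lemma \ref{lem:local} and (F2), applied to the truncations of $L_1$,
the series $F$ is local if and only if $\theta_F=M(F,\cdot\,)$ kills $\widehat{\mf g}$.
The proofs of the Jacobi identity, of closedness and of Theorem \ref{thm:main}(c)
use only the invertibility of $L$, so they are unchanged.
\end{proof}

\subsection{An existence theorem}\label{sec:5.2}

We now view $L$ as an operator over the differential field $\mc V(z)$.
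By (F3), the equation $LF=0$ is equivalent to a first order system $\nabla y=0$
on a $\mc V(z)$-vector space $\mf G$ of dimension $\deg L$.
In terms of $y$, the operator $M$ becomes a $\mc V(z)$-bilinear map $\mf G\times\mf G\to\mf G$.
Over a differential closure of $\mc V(z)$ the solutions span $\mf G$,
and they form a Lie algebra by \eqref{eq:J1}.
Hence $\mf G$ is a Lie algebra, and $\nabla$ satisfies the Leibniz rule for its bracket.
Its structure constants are found without solving any differential equation.

\begin{theorem}\label{thm:exist}
Suppose that $\mf G$ has a semisimple ideal of dimension greater than $d$.
Then there is an infinite coherent sequence starting at $0$,
with entries algebraic over $\mc V$,
for which the $P_n$ and the $\tint h_n$ span infinite dimensional spaces.
Thus the equations $\frac{du}{dt_n}=P_n$ form an integrable bi-Hamiltonian hierarchy.
\end{theorem}
\begin{proof}
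Let $\mf s$ be the ideal, of dimension $s>d$.
It is $\nabla$-invariant, because $\mf s=[\mf s,\mf s]$.
By the cyclic vector lemma \cite[Ch.2]{PS03},
the system $\nabla y=0$ on $\mf s$ is equivalent to a scalar equation
$f^{(s)}+a_1f^{(s-1)}+\dots+a_sf=0$ over $\mc V(z)$.
If no $a_i$ had a pole at $z=0$, it would have $s$ independent solutions in $\mc W[[z]]$,
contrary to $s>d$.
So the largest of the numbers $\frac1i(\text{pole order of }a_i)$ is a positive fraction $m/e$.
Put $z=t^e$. In the coordinates $t^{mj}f^{(j)}$, $0\leq j<s$, we have
$$
t^m\nabla=t^m\partial+\Theta(t)\,,\qquad\Theta(t)\in\Mat_{s\times s}\mc V[[t]]\,,
$$
and $\Theta(0)$ is, up to sign, a companion matrix which is not nilpotent.

Let $\overline{\mc V}\subset\mc W$ be the algebraic closure of $\mc V$.
It is a field of differential functions.
A change of basis over $\overline{\mc V}[[t]]$ makes $\Theta$ block diagonal,
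with one block for each eigenvalue $\alpha$ of $\Theta(0)$.
This is the usual splitting lemma \cite{Was65}:
the off-diagonal blocks are removed order by order,
since $\ad\Theta(0)$ is invertible on them and $t^m\partial$ contributes only to higher orders.
We get
$$
\mf s\otimes\overline{\mc V}((t))=\bigoplus_\alpha\mf s_\alpha\,,\qquad
\mf s_\alpha=\big\{y\ \big|\ (t^m\nabla-\alpha)^ny\to0\ \ t\text{-adically}\big\}\,.
$$
Each $\mf s_\alpha$ is $\nabla$-invariant,
and the Leibniz rule gives $[\mf s_\alpha,\mf s_\beta]\subset\mf s_{\alpha+\beta}$.

Choose an additive map $\phi:\overline{\mc V}\to\mb Q$ which is non-zero on some eigenvalue.
The operator $\Delta$ acting on $\mf s_\alpha$ by $\phi(\alpha)$
is a non-zero derivation commuting with $\nabla$.
As $\mf s$ is semisimple, $\Delta=\ad y$ for some $y\neq0$.
Since $\ad(\nabla y)=[\nabla,\Delta]=0$, we have $\nabla y=0$.
Separate the powers of $t$ according to their residues modulo $e$, and multiply by a power of $t$.
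This gives a non-zero solution $F\in\overline{\mc V}^\ell[[z]]$ of $LF=0$ which comes from $\mf s$.
It is an infinite coherent sequence, and Theorem \ref{thm:deg} applies to it.

Suppose that the $F_n$ span a finite dimensional space over $\mc C$.
On this space $LF=0$ is a finite linear system over $\mc C[z]$.
So $F$ is a $\mc C((z))$-linear combination of solutions $G\in\overline{\mc V}^\ell[z]$.
For such $G$, \eqref{eq:key} gives $M(G,\cdot\,)=D_GL$,
an identity of differential operators over $\overline{\mc V}(z)$.
Hence $G$ is central in $\mf G$ after extension of scalars, and so is $F$.
This is impossible, since $\mf s$ has no center.
Finally, $\Ker E$ is finite dimensional, so the $\xi_n$ span an infinite dimensional space.
So do the $P_n$, because $\alpha P_n+\beta P_{n+1}=(\alpha S+\beta T)F_n$
and some $\alpha S+\beta T$ is non-degenerate.
\end{proof}

For the KdV pair $K=\partial$, $H=\partial^3+2u\partial+u'$
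we have $M(F,G)=z(FG'-F'G)$.
Here $\mf G$ is simple of dimension $3$, and $d=1$.

\section{Examples}\label{sec:6}

\subsection{Liouville, KN and NLS type systems}\label{sec:6.1}

\subsubsection*{Liouville type}

Let $H$ and $K\neq0$ be linear combinations of
$\partial$, $\partial^{-1}$ and $u'\partial^{-1}\circ u'$.
The minimal fractions in \cite[Sec.3.1]{DSK12} show that there is no cancellation,
and that $\deg E$ is the number of non-local summands which occur in the pair.
Since $d$ is $\deg E$ plus the order of $K$,
we have $d\leq2$ unless $K$ has order $1$ and both non-local summands occur.
This explains why all the blocked pairs listed in \cite[Sec.3]{DSK12} are of the latter kind.
Moreover, $\mf z\subset\mc C\oplus\mc Cu'$ is abelian.
By Theorem \ref{thm:nocanc}(b), $[P_m,P_n]=0$ in every infinite sequence \eqref{eq:LM},
as conjectured there.

\subsubsection*{KN type}

Let $K=\partial^{-1}\circ u'\partial^{-1}\circ u'\partial^{-1}$ and $H=u'\partial^{-1}\circ u'+aK$.
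By \cite[Sec.4.1]{DSK12} there is no cancellation and $\deg E=4$, so $d=1$.
For $a\neq0$ we have $\mf z=\Span\{1,u,u^2\}\simeq\mf{sl}_2$.
These three vector fields occur in the sequence of \cite{DSK12},
so the commutativity expected there cannot hold literally.
By Theorem \ref{thm:nocanc}(b) it holds after subtracting the $Z_n$.

\subsubsection*{NLS type with degenerate $K$}

Let $\ell=2$, with variables $u,v$, and let $w=(-v,u)^t$. The pair
$$
K=w\,\partial^{-1}\circ w^t\,,\qquad
H=\partial+a_2\begin{pmatrix}0&-1\\1&0\end{pmatrix}+a_3K
$$
is left open in \cite[Sec.5]{DSK12}.
The operator $H$ is non-degenerate, and there is no cancellation by Proposition \ref{prop:nocanc}(b).
Giving $F$ amounts to giving $\xi=EF$ and a function $y$ with $y'=w\cdot\xi$, and then $SF=yw$.
Put $r=\sqrt{u^2+v^2}$ and $\kappa=(uv'-vu')/r^2+a_2$,
and write $r\xi=\alpha\,(u,v)^t+\beta w$. The equation $LF=0$ becomes
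$$
(1-a_3z)\,ry=z(\beta'+\kappa\alpha)\,,\qquad r\beta=y'\,,\qquad\alpha'=\kappa\beta\,.
$$
At each order in $z$ these equations determine $y_n$, then $\beta_n$, and then $\alpha_n$ up to a constant.
So $d=1$, and by Theorem \ref{thm:deg} all solutions are local.
For $\alpha_0=1$ we get $\tint h_0=\tint r$ and $y_1=\kappa/r$.
By induction $y_n$ has differential order $2n-1$.
Hence the equations $\psi_{t_n}=iy_n\psi$, where $\psi=u+iv$, form an integrable hierarchy.
For $a_3=0$ one can take $y_2=\frac1r(y_1'/r)'+\frac12y_1^3$.

\subsection{Obstructions at an arbitrary step}\label{sec:6.2}

Let $J$ be a nilpotent Jordan block on $V=\mc C^n$.
On $\mf a=\mc Ce\oplus V\oplus V^*\oplus\mc Ce^*$ consider the Lie bracket given by
$$
[e,x]_z=(J-z)x\,,\quad[e,\phi]_z=-(J-z)^t\phi\,,\quad[x,\phi]_z=\phi\big((J-z)x\big)e^*
$$
for $x\in V$, $\phi\in V^*$, the other brackets being zero.
The natural symmetric form on $\mf a$ is invariant.
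So the affine Poisson structures $K-zH=\partial+[u,\cdot\,]_z$ define a local compatible pair,
and $M(F,G)=[F,G]_z$.
By Theorem \ref{thm:main}, the coherent sequences of length $N$ starting at $0$
are the central elements of $\mf a[z]/(z^N)$.
One with $0\neq F_0\in\Ker J$ exists if and only if $N\leq n$.
Hence the number $\nu$ in Corollary \ref{cor:small} has no bound independent of the pair.

\subsection{Non-commuting flows}\label{sec:6.3}

Let $J$ be a non-degenerate Frechet derivative of a vector in $\mc V^\ell$,
and let $\Pi$ be a constant skewsymmetric matrix.
If $\Pi$ is invertible, then $J^*\Pi^{-1}J$ is symplectic, being the pull-back of a constant form.
Its inverse $J^{-1}\Pi(J^*)^{-1}$ is then a Poisson structure \cite{DSK13a}.
The Jacobi identity is polynomial in $\Pi$, so the same holds for all $\Pi$,
and these structures are compatible.

The first example shows that Theorem \ref{thm:nocanc}(b) fails for pairs with cancellation,
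and that the restriction $m,n\geq N$ in Theorem \ref{thm:orth} cannot be dropped.

\begin{example}\label{ex:heis}
Let $\ell=12$, with variables $a,p,b,v$, each a vector with three components.
Put $r=v'-p-a\times a'$, and let $J$ be the Frechet derivative of $(a,p,b,r)$.
For $t\neq0$ define the symplectic operator $\Omega_t$, of degree $6$, by
$$
\tint Q\cdot\Omega_tP=\tint\big(X_Pa\cdot X_Qp-X_Pp\cdot X_Qa
+t\,(X_Pb\cdot X_Qr-X_Pr\cdot X_Qb)\big)\,.
$$
Then $K=\Omega_1^{-1}$ and $H=\Omega_2^{-1}$ are compatible.
For $e\in\mc C^3$ let $f_e=e\cdot(p+a\times a')$, and consider the vector fields
$$
Y_e=(e,\,2e\times a',\,0,\,3e\times a)\,,\quad W_e=(0,0,e,0)\,,\quad Z_e=(0,0,0,e)\,.
$$
All three kill $r$, and
$$
\Omega_tY_e=\frac{\delta f_e}{\delta u}\,,\quad
\Omega_tW_e=-t\,\frac{\delta f_e}{\delta u}\,,\quad
\Omega_tZ_e=0\,,\quad
[Y_e,Y_{\tilde e}]=-6Z_{e\times\tilde e}\,.
$$
The other commutators vanish.
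So $\Ker\Omega_t$ is spanned by the $Z_e$ and the $tY_e+W_e$, and $\mf z=\{Z_e\}$.
For any $e_n,\gamma_n\in\mc C^3$, with $e_{-1}=0$, we get a sequence \eqref{eq:LM}:
$$
h_n=f_{e_n}\,,\qquad P_n=Y_{2e_n-e_{n-1}}+W_{e_n-e_{n-1}}+Z_{\gamma_n}\,.
$$
Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis, and take
$$
(\gamma_0,\gamma_1,\gamma_2)=(\epsilon_1,\epsilon_2,\epsilon_3)\,,\qquad
(e_0,\dots,e_7)=(0,0,0,\epsilon_1,0,\epsilon_2,0,\epsilon_3)\,.
$$
The span of $P_0,\dots,P_7$ contains $\Ker\Omega_2$.
This kernel lies in $\mc V^\ell$, so its orthogonal complement is $\im\Omega_2$ \cite[Sec.2]{DSKT15}.
Since $C=1$, the conditions \eqref{eq:orth} hold with $N=7$.
But $[P_3,P_5]=-24Z_{\epsilon_3}$.
The functionals determine the $P_n$ up to elements of $\mf z$,
so no other choice of vector fields changes this commutator.
\end{example}

The second example shows that strong compatibility is needed in Theorem \ref{thm:main}(c).

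\begin{example}\label{ex:affine}
Let $\ell=4$, with variables $a,v,p_1,p_2$.
Let $j$ be the Frechet derivative of $(a'/a,v'/a)$ with respect to $(a,v)$,
let $J=\mathrm{diag}(j,1)$, and let $\sigma$ be an invertible constant skewsymmetric $2\times2$ matrix.
In $2\times2$ blocks, put
$$
E=\begin{pmatrix}j^*\sigma^{-1}j&0\\0&j\end{pmatrix},\qquad
S=\begin{pmatrix}0&1\\-\sigma^{-1}j&0\end{pmatrix},\qquad
T=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
$$
These operators satisfy \eqref{eq:bezout}, and
$$
(S-zT)E^{-1}=J^{-1}\begin{pmatrix}-z\sigma&1\\-1&0\end{pmatrix}(J^*)^{-1}\,.
$$
So they come from a compatible pair with non-degenerate $K$.
For any $Z_n\in\Ker j$ with $Z_0=0$, the vectors $F_n=(Z_{n+1},Z_n)$
form a coherent sequence starting at $0$, with $\xi_n=0$ and $P_n=(Z_n,0)$.
The kernel of $j$ is spanned by $(0,1)$ and $(a,v)$, which do not commute.
\end{example}

\end{document}
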